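# A short proof of the classification of cyclic groups with only smooth skew morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every skew morphism of $\mathbb Z_n$ is smooth if and only if $n$ is divisible neither by $32$ nor by the square of an odd prime. This is a theorem of Hu, Kovács and Kwon and, independently, of Bachratý. We give a short, self-contained proof with no induction on $n$ and no computer calculation. The idea is that a suitable translation acts on the commutator subgroup of the skew product group as an affine map with a single cycle. The threshold $32$ then comes from the fact that odd squares are congruent to $1$ modulo $8$.

## 1. Introduction

A *skew morphism* of $\mathbb Z_n$, as defined by Jajcay and Širáň [11], is a permutation $\varphi$ of $\mathbb Z_n$ with $\varphi(0)=0$ for which there is an integer-valued function $\pi$ satisfying
$$\varphi(x+z)=\varphi(x)+\varphi^{\pi(x)}(z)\qquad\text{for all }x,z\in\mathbb Z_n .$$
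The *power function* $\pi$ is determined modulo the order of $\varphi$, and we always read its values modulo that order. The skew morphism is *smooth*, or *coset-preserving*, if $\pi(\varphi(x))=\pi(x)$ for all $x$.

**Theorem 1** ([7, Theorem 1.1], [1, Theorem 6.1]). *Every skew morphism of $\mathbb Z_n$ is smooth if and only if $n=2^en_1$, where $0\le e\le4$ and $n_1$ is odd and square-free.*

### Previous work

I know of two earlier proofs, and they are the two cited for this theorem in the recent paper [6].

Hu, Kovács and Kwon [7] prove sufficiency by induction on $n$, using quotient skew morphisms. Their tools include the supersolvability of a product of two cyclic groups, Sylow towers, the Fitting subgroup, Hall subgroups, Maschke's theorem, and Galois's theorem on solvable groups of prime degree. The base cases $n\mid16$ come from a computer census. For necessity they use the classification of square roots of automorphisms [8] and a criterion for direct products.

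Bachratý [1] works within the theory of kernels and quotients of skew morphisms. His proof also draws on the classification of regular Cayley maps for cyclic groups [5]. For general $n$, Bachratý and Hagara [2] have since given a recursive characterisation of all skew morphisms of $\mathbb Z_n$.

### What is new

The contribution is the proof of sufficiency in Section 2. It treats all admissible $n$ at once, including $n=16$, and uses no earlier result on skew morphisms. Its only ingredient beyond elementary algebra is Itô's theorem, whose one-paragraph proof is included.

For necessity, Section 3 takes the quadratic examples of [7, 8], up to a sign, and verifies them directly on $\mathbb Z_n$. Sections 2 and 3 together form the whole proof of Theorem 1. Section 4 extends the sufficiency statement to a quantitative one valid for every $n$.

Some of the ideas have precedents. The passage from a skew morphism to a factorised group is standard [4]. Commutator subgroups of such products were studied by Conder and Isaacs [3] and applied to Cayley maps by Conder and Tucker [5]. Our use of an affine map with a single cycle is analogous to the full-period conditions for linear congruential generators [9].

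### Itô's theorem

We write $[g,h]=ghg^{-1}h^{-1}$. Conjugation by $g$ means $h\mapsto ghg^{-1}$, and permutations are composed from right to left.

**Lemma** (Itô [10]). *If a group $G=AY$ is the product of abelian subgroups $A$ and $Y$, then $G'$ is abelian.*

*Proof (Itô).* Let $u,g\in A$ and $v,h\in Y$. Since $G=AY=YA$, we can choose $u_1\in A$ and $v_1\in Y$ with $huh^{-1}\in u_1Y$ and $gvg^{-1}\in v_1A$. Conjugation by $g$ sends $[u',v]$ to $[u',v_1]$ for every $u'\in A$. Conjugation by $h$ sends $[u,v']$ to $[u_1,v']$ for every $v'\in Y$. Thus the commutators $[u,v]$ generate a normal subgroup, which must be $G'$. Moreover, $gh$ and $hg$ both conjugate $[u,v]$ to $[u_1,v_1]$. Hence $[u,v]$ commutes with $(hg)^{-1}gh=[g^{-1},h^{-1}]$, so any two of these generators commute. ∎

## 2. Sufficiency

Let $\varphi$ be a skew morphism of $\mathbb Z_n$. The hypothesis on $n$ is not needed until Step 4.

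Let $a$ be the translation $x\mapsto x+1$, and put $y=\varphi$, $A=\langle a\rangle$ and $Y=\langle y\rangle$. The definition of a skew morphism says that
$$ya^x=a^{\varphi(x)}y^{\pi(x)}.\tag{1}$$
Hence $G=AY=YA$ is a transitive permutation group in which $Y$ is the stabiliser of $0$. In particular, $A\cap Y=1$, and $Y$ contains no nontrivial normal subgroup of $G$.

By the lemma, $D=G'$ is abelian. We write it additively when applying endomorphisms, and denote its Sylow $p$-subgroup by $D_p$. Conjugation by $a$ and by $y$ induces automorphisms $\alpha$ and $\beta$ of $D$. These commute, because $G$ acts on $D$ through the abelian group $G/D$. Since $G=\langle a,y\rangle$, the group $D$ is generated by the conjugates $\alpha^k\beta^lc$ of $c=[y,a]$.

**Step 1. We have $D\cap Y=1$.**

Write $ay=y^ja^i$ with $j\ge1$. Then
$$\alpha c=[ay,a]=[y^ja^i,a]=[y^j,a]=(1+\beta+\dots+\beta^{j-1})c .$$
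Applying $\alpha^k\beta^l$ shows that $\alpha=1+\beta+\dots+\beta^{j-1}$ on all of $D$. Since $\beta$ fixes $D\cap Y$ pointwise, $\alpha$ acts on it as multiplication by $j$. So $D\cap Y$ is normal in $G$, and is therefore trivial.

**Step 2. A translation acts on $D$ as an affine map with a single cycle.**

Write $A\cap DY=\langle b\rangle$, where $b=a^s$ and $s$ is a positive divisor of $n$. Put $\gamma=\alpha^s$. Reading (1) in the abelian group $G/D$ gives $a^{\varphi(x)-x}\in DY$, so
$$\varphi(x)\equiv x\pmod s\qquad\text{for all }x.\tag{2}$$

The subgroup $DY$ contains $Y$, so it equals $\langle b\rangle Y$. Thus left multiplication by $b$ permutes the $n/s$ left cosets of $Y$ in $DY$ in a single cycle. By Step 1, each of these cosets is $vY$ for exactly one $v\in D$. In particular,
$$|D|=n/s.\tag{3}$$

Choose $d\in D$ with $bY=dY$. Then $bvY=(bvb^{-1})\,dY$, so the map
$$f(v)=\gamma v+d$$
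permutes $D$ in a single cycle. It therefore also induces a single cycle on every quotient of $D$ by a $\gamma$-invariant subgroup.

We may regard $D_p$ as such a quotient. On it, $f^{|D_p|}$ is the identity, and hence so is its linear part:
$$\gamma^{|D_p|}=1\quad\text{on }D_p.\tag{4}$$

**Step 3. If $|D|$ is even, then $s$ is even and $D_2$ is cyclic.**

Consider the nonzero $\mathbb F_2$-vector space $V=D/2D$. On $V$ we have $(\gamma-1)^{|D_2|}=\gamma^{|D_2|}-1=0$ by (4). Hence
$$N=2D+(\gamma-1)D$$
is a proper subgroup of $D$. It is invariant under $\alpha$ and $\beta$, so it is normal in $G$. On $D/N$ the single cycle $f$ is a translation, of order at most $2$. Thus $|D/N|=2$.

It follows that $D/N$ is central in $G/N$ and is generated by the image of $c$. Since $b\in DY$, it commutes with $y$ modulo $N$. Therefore
$$0\equiv[y,b]=(1+\alpha+\dots+\alpha^{s-1})c\equiv sc\pmod N,$$
and $s$ is even.

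On $V$ we can now write $\gamma-1=S^2$, where $S=\alpha^{s/2}-1$. The map $S$ is nilpotent, so
$$V\supsetneq SV\supseteq S^2V,\qquad\text{while}\qquad |V/S^2V|=|D/N|=2 .$$
Hence $SV=S^2V$, and nilpotence forces $SV=0$. So $|V|=2$, which means that $D_2$ is cyclic.

**Step 4. If $n=2^en_1$ with $e\le4$ and $n_1$ odd and square-free, then $\varphi$ is smooth.**

We first show that $\gamma$ is the identity on every nontrivial $D_p$.

- If $p$ is odd, then $|D_p|=p$ by (3). The order of $\gamma$ on $D_p$ divides $p-1$, and it divides $p$ by (4). So it is $1$.
- If $p=2$, then $s$ is even, and $D_2$ is cyclic of order at most $8$, by Step 3 and (3). So $\gamma=\alpha^s$ acts on $D_2$ as multiplication by an odd square, which is $1$ modulo $8$.

Thus $\gamma=1$, so $b$ lies in the centre of the normal subgroup $AD$. The same is then true of $yby^{-1}$. A permutation commuting with $a$ is a translation, so $yby^{-1}\in A$. By (1),
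$$ya^{x+s}=(yby^{-1})\,ya^x\in Ay^{\pi(x)} .$$
Hence $\pi(x+s)=\pi(x)$ for all $x$. Together with (2), this gives $\pi(\varphi(x))=\pi(x)$. ∎

## 3. Necessity

Suppose that $n$ is not of the stated form. If $p^2\mid n$ for an odd prime $p$, put $h=n/p$. Otherwise $32\mid n$, and we put $h=n/4$. In either case, in $\mathbb Z_n$,
$$h^2=0,\qquad h\binom h2=0,\qquad 2h\ne0 .$$
The function $q:\mathbb Z\to\mathbb Z_n$ given by $q(x)=h\binom x2$ satisfies
$$q(x+z)=q(x)+q(z)+hxz,\qquad q(-x)=q(x)+hx .$$
In particular $q(x+h)=q(x)$, so $q$ is well defined on $\mathbb Z_n$. Put
$$\varphi(x)=-x+q(x).$$
Since $q(x)$ is a multiple of $h$,
$$\varphi^2(x)=x-q(x)+q(-x)=(1+h)x .$$
As $h^2=0$, it follows that $\varphi$ is a permutation and that $\varphi^{2j}(x)=(1+jh)x$ for every integer $j$. Also $\varphi(0)=0$, and
$$\varphi(x+z)-\varphi(x)=\varphi(z)+hxz=(1-hx)\varphi(z)=\varphi^{1-2x}(z).$$
So $\varphi$ is a skew morphism with $\pi(x)=1-2x$.

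Finally, $\varphi(1)=-1$, so $\pi(\varphi(1))-\pi(1)=4$. But $\varphi^4(1)=1+2h\neq1$, so the order of $\varphi$ does not divide $4$. Hence $\varphi$ is not smooth. This completes the proof of Theorem 1. ∎

## 4. Further consequences

Nothing in this section is needed for Theorem 1. Write $\ker\varphi=\{x:\pi(x)=1\}$.

**Theorem 2.** *Let $\varphi$ be a skew morphism of $\mathbb Z_n$, with $n$ arbitrary, and let $G$ be the group generated by $\varphi$ and the translations. Let $n_0$ be the largest divisor of $n$ of the form in Theorem 1, and put $r=n/n_0$. Then:*

1. *$G'$ is cyclic of order dividing $n$, and $G'\cap\langle\varphi\rangle=1$.*
2. *$\pi\bigl(z+r(\varphi(x)-x)\bigr)=\pi(z)$ for all $x,z$. In particular, $r(\varphi(x)-x)\in\ker\varphi$.*

*Proof.* Keep the notation of Section 2. For part 1, by Steps 1–3 it remains to show that $D_p$ is cyclic for each odd prime $p$ dividing $|D|$. By (4), $T=\gamma-1$ is nilpotent on $V=D/pD$. On $V/T^2V$ we have
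$$\gamma^p=1,\qquad 1+\gamma+\dots+\gamma^{p-1}=p+\binom p2T=0 .$$
So $f^p$ is the identity there, and $|V/T^2V|\le p$. As in Step 3, this forces $TV=T^2V=0$ and $|V|=p$. Thus $D_p$ is cyclic.

For part 2, let $p$ be a prime dividing $|D|$, and let $p^e$ be the largest power of $p$ dividing $n$.

- If $p$ is odd, then $|D_p|$ divides $p^e$. By (4), $\gamma$ acts on $D_p$ as multiplication by an integer congruent to $1$ modulo $p$. Its order there divides $p^{e-1}$.
- If $p=2$, then $|D_2|$ divides $2^{e-1}$. By Step 3, $\gamma$ acts on $D_2$ as multiplication by an integer congruent to $1$ modulo $8$. Its order there divides $2^{\max(e-4,0)}$.

Hence $\gamma^r=1$. The last paragraph of Step 4, applied to $b^r$, gives $\pi(z+rs)=\pi(z)$ for all $z$. Now use (2) and $\pi(0)=1$. ∎

Taking $r=1$ and $z=x$ recovers the sufficiency half of Theorem 1. Once Step 1 is known, the cyclicity of $G'$ can also be deduced from the work of Conder and Isaacs [3].

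**Remark.** The construction in Section 3 also recovers the partial result on non-cyclic abelian groups in [7, Theorem 1.2]. For odd $p$, the same calculation works in the ring $\mathbb F_p[h]/(h^2)$, whose additive group is $\mathbb Z_p\times\mathbb Z_p$. Here $q(x)=hx(x-1)/2$ and $\pi(x_0+x_1h)=1-2x_0$ for integers $x_0,x_1$.

If $\varphi$ is a non-smooth skew morphism, then so is $\varphi\times\mathrm{id}$ on any direct product, since it has the same order and has power function $(x,w)\mapsto\pi(x)$. So a finite abelian group with only smooth skew morphisms has no direct factor $\mathbb Z_{2^e}$ with $e\ge5$. For odd $p$, it has no direct factor $\mathbb Z_p\times\mathbb Z_p$ or $\mathbb Z_{p^i}$ with $i\ge2$. The odd part of its order is therefore square-free.
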